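\documentclass[10pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\HS}{H}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\e}{\epsilon}

\title{\bf A Short Proof for the Horton-Strahler Number\\ of Conditioned Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}\enskip
Brandenberger, Devroye and Reddad proved that a critical Galton-Watson tree with finite
offspring variance, conditioned to have $n$ nodes, has Horton-Strahler number asymptotic to
$\frac12\log_2 n$ in probability. We give a short proof by looking for the minimal trees of
each order in the preorder degree sequence. Such trees never overlap, and the two bounds then
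take a few lines each. The only outside tools are the cycle lemma and the local limit theorem.
The same bounds show that the variance of the Horton-Strahler number is bounded.
\end{quote}

\section{Introduction}

\noindent
\textsc{When two streams} of the same rank meet, hydrologists give the next rank to the river
they form. Applied to a rooted tree, this rule produces the Horton-Strahler number, which also
governs how many registers it takes to evaluate an arithmetic expression. For a wide class of
random trees, the number gains one unit whenever the size is roughly quadrupled. This note
explains why.

\paragraph{The Horton-Strahler number.}
All trees are finite, rooted and ordered, and $|t|$ is the number of nodes of $t$. By a
\emph{subtree} we always mean the tree $t[u]$ formed by a node $u$ and all its descendants.
The \emph{order} of a node is assigned from the leaves up:
\begin{enumerate}
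  \item[i)] a leaf has order $0$;
  \item[ii)] if the largest order among the children of $u$ is $j$, then $u$ has order $j$ when
  exactly one child has order $j$, and order $j+1$ when several do.
\end{enumerate}
The \emph{Horton-Strahler number} $\HS(t)$ is the order of the root. Thus $u$ has order
$\HS(t[u])$, and orders never decrease on the way to the root.

\paragraph{Background.}
The definition goes back to Horton~\cite{horton} and Strahler~\cite{strahler}. For uniform
binary trees, the mean is $\log_4 n+O(1)$ by work of Flajolet, Raoult and
Vuillemin~\cite{flajolet} and Kemp~\cite{kemp}, and Devroye and Kruszewski~\cite{krusz} obtained
exponential tail bounds. Brandenberger, Devroye and Reddad~\cite{bdr} established the first
order asymptotics for every critical offspring law with finite variance. Their lower bound
couples the tree with Kesten's infinite tree up to a height close to $\sqrt n$, using a theorem
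of Stufler and Kolmogorov's estimate. Their upper bound combines rotations, Rogozin's inequality
and a decomposition at the successive minima of a random walk. Khanfir~\cite{khanfir} gave a
second proof, which also covers stable domains of attraction. It compares the Horton-Strahler
number with the height, and then calls on Duquesne's limit theorem for the height and on an
absolute continuity result for random walk excursions. In~\cite{khanfir2}, he described the
fluctuations for a particular one-parameter family of offspring laws.

\paragraph{Galton-Watson trees.}
Fix a random variable $\xi$ on $\{0,1,2,\dots\}$ with $p_i=\P\{\xi=i\}$, and assume throughout
that
\[
  \E\{\xi\}=1,\qquad 0<\sigma^2=\V\{\xi\}<\infty .
\]
These conditions force $p_0>0$ and $p_d>0$ for some $d\ge2$. In the \emph{unconditional} tree
$T$, the numbers of children are independent copies of $\xi$; this tree is finite almost surely.
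The \emph{conditional} tree $T_n$ is $T$ given $|T|=n$, where $n$ always ranges over the
integers with $\P\{|T|=n\}>0$. We will prove the main theorem of~\cite{bdr}.

\begin{thm}\label{thm:main}
As $n\to\infty$,
\[
  \frac{\HS(T_n)}{\log_2 n}\to\frac12\qquad\text{in probability.}
\]
\end{thm}

Let $\pi_k$ be the probability that the root of $T$ has order $k$ and no other node does. One
expects about $n\pi_k$ subtrees of this kind in $T_n$, so order $k$ should be reached just when
$n\pi_k$ is large. Sections~\ref{sec:uncond}, \ref{sec:lower} and~\ref{sec:upper} show, in turn,
that
\[
  \frac{\pi_{k+1}}{\pi_k}\to\frac14,\qquad
  \P\{\HS(T_n)<k\}\le\frac{2C}{n\pi_k},\qquad
  \P\{\HS(T_n)>k\}\le Cn\pi_k ,
\]
where $C$ depends only on the law of $\xi$. No limit tree, height estimate or second moment
computation is involved. Section~\ref{sec:conc} deduces from the same three facts that
$\V\{\HS(T_n)\}=O(1)$, a question left open in~\cite{bdr}.

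\paragraph{Sources of the method.}
The subtrees just described mark the heads of the streams of order $k$. Counting streams is
Horton's idea, and the ratio $4$ for random binary trees is found in Shreve~\cite{shreve}.
The recursion of Section~\ref{sec:uncond} is known: versions of it appear
in~\cite{bdr,khanfir} and in the study of Horton pruning~\cite{burd,kz}, and it is an instance
of the link between Strahler numbers and Newton's method~\cite{esparza}. Counting subtrees by
rotating the degree sequence is standard, as in Janson~\cite{janson16} and Cai and
Devroye~\cite{cai}. The device of passing to a small subtree, so that half of the sequence is
left free to absorb the conditioning, is taken from~\cite{bdr}. Keeping only boundary witnesses
of clustered events is known as declumping; Kortchemski and Vetter~\cite{kv} use it, with the
Chen-Stein method, for other extremal parameters of $T_n$. Finally,
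inequality~\eqref{eq:wait} is a form of the classical fact that the mean waiting time for a
non-overlapping pattern is the reciprocal of its probability~\cite{guibas,li}. What we add is
the observation that minimal trees form such a family of patterns, so that the single number
$\pi_k$ controls both tails of $\HS(T_n)$.

\section{Minimal Trees and Unconditional Galton-Watson Trees}\label{sec:uncond}

\noindent
For $k\ge0$, call a tree \emph{$k$-minimal} if its root has order at least $k$ and all other
nodes have order less than $k$. By rules i) and ii), the root then has order exactly $k$ and,
if $k\ge1$, at least two children of order $k-1$. Every tree $t$ with $\HS(t)\ge k$ has a
$k$-minimal subtree: take a smallest subtree whose root has order at least $k$. Set
\[
  \pi_k=\P\{T\text{ is $k$-minimal}\},\qquad q_k=\P\{\HS(T)\ge k\},\qquad
  f(s)=\sum_{i\ge0}p_is^i .
\]
For $d\ge2$, the complete $d$-ary tree of height $k$ is $k$-minimal, so $q_k\ge\pi_k>0$. Also
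$q_k\to0$, because $T$ is finite.

\begin{thm}\label{thm:uncond}
As $k\to\infty$, we have $\pi_{k+1}/\pi_k\to1/4$. In particular, $\pi_k=4^{-k+o(k)}$.
\end{thm}

\begin{proof}
The event that all children of the root have order less than $k$ has probability $f(1-q_k)$.
It is the disjoint union of the events that $\HS(T)<k$ and that $T$ is $k$-minimal. Hence
\begin{equation}\label{eq:one}
  \pi_k=f(1-q_k)-(1-q_k).
\end{equation}
Next, $\HS(T)=k$ happens in two disjoint ways: $T$ is $k$-minimal, or one child of the root has
order $k$ and the others have smaller order. The latter has probability
$\sum_{i\ge1} p_i\, i\,(q_k-q_{k+1})(1-q_k)^{i-1}$, so
\begin{equation}\label{eq:two}
  q_k-q_{k+1}=\pi_k+(q_k-q_{k+1})f'(1-q_k).
\end{equation}
The function $f$ is twice continuously differentiable on $[0,1]$, with $f(1)=f'(1)=1$ and
$f''(1)=\sigma^2$. By~\eqref{eq:one} and Taylor's formula,
\[
  \pi_k\sim\tfrac12\sigma^2q_k^2\qquad\text{and}\qquad 1-f'(1-q_k)\sim\sigma^2q_k .
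\]
Now~\eqref{eq:two} gives $q_k-q_{k+1}\sim q_k/2$. Therefore $q_{k+1}/q_k\to1/2$ and
$\pi_{k+1}/\pi_k\to1/4$.
\end{proof}

For example, Catalan trees have $f(s)=(1+s)^2/4$. Both expansions are then exact, and give
$q_k=2^{-k}$ and $\pi_k=4^{-k-1}$.

\section{Lower Bound via Non-Overlapping Words}\label{sec:lower}

\noindent
To reach the conditional tree, we write it as a word and compare half of that word with an
i.i.d.\ sequence. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and let
$S_r=\xi_1+\dots+\xi_r$.

\paragraph{Trees as words.}
The \emph{word} $w(t)=(d_1,\dots,d_r)$ of a tree $t$ lists the numbers of children of its nodes
in preorder. It determines $t$, and $\P\{T=t\}=p_{d_1}\cdots p_{d_r}$. The sums
$\sum_{i\le j}(d_i-1)$ reach $-1$ for the first time at $j=r$, so no tree word is a proper
prefix of another. Thus, in any sequence, at most one tree word starts at a given position.
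Since the nodes of a subtree are consecutive in preorder, we obtain the following rule.
\begin{quote}
$(*)$\enskip If $w(t)$ occurs as a block of consecutive letters in a sequence, then the only
tree word that starts at the position of a node $u$ of $t$ is $w(t[u])$.
\end{quote}
Call the word of a $k$-minimal tree a \emph{$k$-word}. Summing over $k$-minimal trees, we see
that a $k$-word starts at any given position of $\xi_1,\xi_2,\dots$ with probability exactly
$\pi_k$. Moreover, \emph{distinct occurrences of $k$-words never overlap}: otherwise one would
start inside the other, and by $(*)$ a $k$-minimal tree would have a node of order $k$ besides
its root.

\paragraph{Removing the conditioning.}
We use two classical results.
\begin{enumerate}
  \item[i)] \emph{The cycle lemma} (\cite{dm}; see \cite[Section~15]{janson12}). If a sequence
  of $n$ nonnegative integers has sum $n-1$, then exactly one of its $n$ rotations is a tree
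  word.
  \item[ii)] \emph{The local limit theorem} \cite[Theorem~1.4.2]{kolchin}. Let
  $h=\gcd\{i\ge1:p_i>0\}$, so that $S_r$ is a multiple of $h$. As $r\to\infty$, uniformly over
  the multiples $j$ of $h$,
  \[
    \P\{S_r=j\}=\frac{h}{\sigma\sqrt{2\pi r}}\,e^{-(j-r)^2/(2\sigma^2r)}+o(r^{-1/2}).
  \]
\end{enumerate}
Put $m=\lfloor n/2\rfloor$, and let $U$ be uniform on $\{1,\dots,n\}$ and independent of $T_n$.
Write $w(T_n)$ twice in a row, and let the \emph{window} $W$ be the block of $m$ letters that
starts at position $U$.

\begin{lem}\label{lem:window}
There is a constant $C$, depending only on the law of $\xi$, such that for all $n$ and all sets
$B$ of sequences of length $m$,
\[
  \P\{W\in B\}\le C\,\P\{(\xi_1,\dots,\xi_m)\in B\}.
\]
\end{lem}

\begin{proof}
Consider the rotation of $w(T_n)$ that starts at $U$. By the cycle lemma, each sequence
$(d_1,\dots,d_n)$ with sum $n-1$ arises from exactly one tree and one starting position, and
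hence with probability proportional to $p_{d_1}\cdots p_{d_n}$. The rotation is therefore
distributed as $(\xi_1,\dots,\xi_n)$ given $S_n=n-1$. So, for a sequence $x$ of length $m$ and
sum $s$,
\[
  \P\{W=x\}=\P\{(\xi_1,\dots,\xi_m)=x\}\cdot\frac{\P\{S_{n-m}=n-1-s\}}{\P\{S_n=n-1\}} .
\]
The denominator is positive, since it is at least $\P\{|T|=n\}$; in particular, $h$ divides
$n-1$. By the local limit theorem, the denominator is asymptotic to $h/(\sigma\sqrt{2\pi n})$,
while the numerator is $O(n^{-1/2})$ uniformly in $s$, because $n-m\ge n/2$. The ratio is thus
bounded, and we sum over $x\in B$.
\end{proof}

\begin{thm}\label{thm:lower}
For all $n$ and all $k\ge0$,
\[
  \P\{\HS(T_n)<k\}\le\frac{2C}{n\pi_k}.
\]
\end{thm}

\begin{proof}
For $i\ge0$, let $A_i$ be the event that no block of $(\xi_1,\dots,\xi_i)$ is a $k$-word. Let
$D_i$ be the event that $A_i$ holds and a $k$-word starts at position $i+1$ of the infinite
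sequence. The events $D_i$ are disjoint. Indeed, if $D_i$ and $D_j$ both held with $i<j$, the
$k$-word starting at $i+1$ could not overlap the one starting at $j+1$, so it would end by
position $j$, contradicting $A_j$. By independence, $\P\{D_i\}=\P\{A_i\}\pi_k$. As the events
$A_i$ decrease,
\begin{equation}\label{eq:wait}
  1\ge\sum_{i=0}^m\P\{A_i\}\,\pi_k\ge(m+1)\,\P\{A_m\}\,\pi_k .
\end{equation}
By $(*)$, every tree word inside $W$ is the word of a subtree of $T_n$. Hence, if
$\HS(T_n)<k$, no block of $W$ is a $k$-word. Lemma~\ref{lem:window} and~\eqref{eq:wait} give
\[
  \P\{\HS(T_n)<k\}\le C\,\P\{A_m\}\le\frac{C}{(m+1)\pi_k}\le\frac{2C}{n\pi_k}. \qedhere
\]
\end{proof}

\section{Upper Bound via a Small Minimal Subtree}\label{sec:upper}

\noindent
For the lower bound we asked whether the window contains a $k$-word. For the upper bound we ask
whether it begins with one.

\begin{thm}\label{thm:upper}
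For all $n$ and all $k\ge0$,
\[
  \P\{\HS(T_n)>k\}\le Cn\pi_k .
\]
\end{thm}

\begin{proof}
If $\HS(T_n)>k$, then $T_n$ has a $(k+1)$-minimal subtree, whose root has two children of order
$k$. Their subtrees are disjoint, so one of them has at most $m$ nodes, and that one contains a
$k$-minimal subtree with at most $m$ nodes. Given $T_n$, the window starts at the root of this
last subtree with probability $1/n$, and it then begins with a complete $k$-word. By
Lemma~\ref{lem:window},
\[
  \frac1n\,\P\{\HS(T_n)>k\}\le\P\{W\text{ begins with a $k$-word}\}\le C\pi_k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\e<1/2$. Apply Theorem~\ref{thm:lower} with $k=\lceil(1/2-\e)\log_2n\rceil$ and
Theorem~\ref{thm:upper} with $k=\lfloor(1/2+\e)\log_2n\rfloor$. By Theorem~\ref{thm:uncond},
$n\pi_k$ equals $n^{2\e+o(1)}$ in the first case and $n^{-2\e+o(1)}$ in the second. Therefore
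\[
  \P\left\{\left|\frac{\HS(T_n)}{\log_2n}-\frac12\right|>\e\right\}\le n^{-2\e+o(1)}\to0.
  \qedhere
\]
\end{proof}

\section{Concentration of the Horton-Strahler Number}\label{sec:conc}

\noindent
The proof of Theorem~\ref{thm:main} is complete, but the two bounds say more: they locate
$\HS(T_n)$ to within a constant. Let $k_n$ be the least $k\ge0$ with $n\pi_k\le1$.

\begin{cor}\label{cor:conc}
For every $\rho\in(1/4,1)$ there is a constant $C'$ such that, for all $n$ and all integers
$j\ge0$,
\[
  \P\{|\HS(T_n)-k_n|>j+1\}\le C'\rho^{\,j}.
\]
In particular, $\V\{\HS(T_n)\}=O(1)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:uncond}, only finitely many of the ratios $\pi_{k+1}/\pi_k$ exceed $\rho$.
So there is a constant $M$ with $\pi_{k+j}\le M\rho^{\,j}\pi_k$ for all $k,j\ge0$.
Theorem~\ref{thm:upper} gives
\[
  \P\{\HS(T_n)>k_n+j\}\le CM\rho^{\,j}\,n\pi_{k_n}\le CM\rho^{\,j}.
\]
If $k_n-1-j\ge0$, Theorem~\ref{thm:lower} gives
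\[
  \P\{\HS(T_n)<k_n-1-j\}\le\frac{2C}{n\pi_{k_n-1-j}}\le\frac{2CM\rho^{\,j}}{n\pi_{k_n-1}}
  \le2CM\rho^{\,j},
\]
and otherwise this probability is zero. Take $C'=3CM$. The tail bound keeps
$\E\{(\HS(T_n)-k_n)^2\}$ bounded, and the variance is no larger.
\end{proof}

\section*{Conclusion and Future Work}

\noindent
The Horton-Strahler number of $T_n$ is, up to a tight error, the first $k$ at which
$k$-minimal trees have probability at most $1/n$. The constant $\frac12$ appears because this
probability is asymptotically divided by four from one order to the next.

Finite variance was used in just two places, the Taylor expansion and the local limit theorem.
It would be interesting to know whether $\HS(T_n)$ has bounded variance for every critical
offspring law, including those for which Lemma~\ref{lem:window} is not available.

\end{document}
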